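# The classical limit of the time dependent Hartree-Fock equation: an elementary proof for the Wick symbol

Claude

*Autonomous unpublished manuscript*

Amour, Khodja and Nourrigat proved in [AKN2] that the Wick symbol of a solution of the time dependent Hartree-Fock equation (TDHF) stays within $O(\sqrt h)$, in $L^1(\mathbb R^{2n})$, of a solution of the Vlasov equation. Their only regularity assumption on the initial state concerns its first commutators with position and momentum. They also obtained an $L^\infty$ estimate of the same type for bounded observables. This article gives a short proof of both theorems. They are stated in sections 1 and 2 and proved in sections 6 and 7. The Hartree-Fock estimate is improved along the way: its exponential dependence on the commutators becomes quadratic.

The proof in [AKN2] goes through the Weyl calculus. It needs the Calderón-Vaillancourt theorem and its trace class analogue, the remainder estimates of [AKN1] for the composition of symbols, and the propagation of high order derivatives along two Hamiltonian flows. None of these is used here. We observe instead that the transition probabilities between evolved and unevolved coherent states form a doubly stochastic kernel. Heisenberg's equations bound the second moment of this kernel in each of its two variables (section 4). An elementary lemma then shows that such a kernel barely changes, in $L^1$, a function with one integrable derivative (section 5).

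Several ingredients come from earlier work. Section 3 collects classical facts on coherent states (see Berezin [Be] and Werner [We]). The approximation of an operator by a Gaussian average of its translates is taken from [AKN2], with a different variance. That coherent states follow classical trajectories goes back to Hepp [He]. The second moment estimate, and its use to compare the two mean fields in the manner of Dobrushin [D], are due in substance to Golse and Paul [GP]. Cotler and Hernández [CH] combine this moment estimate with the same Gaussian average as ours for linear dynamics, and section 6 is close to their argument.

The articles [GP] and [CH] compare densities in Wasserstein distances, which do not control the $L^1$ norm. Trace norm estimates, with a better rate, are proved in [BPSS] and [LS], but they require several derivatives of the classical initial datum. The step contributed here is the passage from second moments to the $L^1$ norm, by using the moment estimate in both directions of time together with lemma 5.1.

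## 1. Statement of the first result: bounded observables.

Let $\mathcal H=L^2(\mathbb R^n)$. The operator norm and the trace norm are written $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm tr}$. We write $W^{\infty\infty}(\mathbb R^n)$ for the space of smooth functions whose derivatives of every order $\ge 0$ are bounded. For $h>0$ and $X=(x,\xi)\in\mathbb R^{2n}$, the coherent state $\Psi_X$ and the Wick symbol of a bounded operator $A$ are

$$\Psi_X(y)=(\pi h)^{-n/4}e^{-\frac{|y-x|^2}{2h}}e^{\frac ih y\cdot\xi-\frac i{2h}x\cdot\xi},\qquad \sigma_h(A)(X)=\langle A\Psi_X,\Psi_X\rangle .$$

Let $Q_j$ be the multiplication by the $j$-th coordinate, and let $P_j=-ih\partial_j$. Commutators with these operators are understood as forms on the Schwartz space $\mathcal S$. When these forms are given by bounded operators, we put

$$I_h^\infty(A)=\frac1h\sum_{j=1}^n\Big(\|[P_j,A]\|_{\rm op}+\|[Q_j,A]\|_{\rm op}\Big).\tag{1.1}$$

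Given a real $V\in W^{\infty\infty}(\mathbb R^n)$, let $\widehat H_h=-h^2\Delta+V$, and let $\varphi_t=(q_t,p_t)$ be the flow of the system $q'=2p$, $p'=-\nabla V(q)$.

**Theorem 1.1.** *Let $A$ be a bounded operator with $I_h^\infty(A)<\infty$, and let $A_h(t)=e^{\frac ih t\widehat H_h}Ae^{-\frac ih t\widehat H_h}$. With $\Lambda=\max(2,\|\nabla^2V\|_{L^\infty})$, we have, for all $h>0$ and $t\in\mathbb R$,*

$$\big\|\sigma_h(A_h(t))-\sigma_h(A)\circ\varphi_t\big\|_{L^\infty}\le 3\,e^{\Lambda|t|}\sqrt{nh}\;I_h^\infty(A).\tag{1.2}$$

This is theorem 1.1 of [AKN2], with an explicit constant.

## 2. Statement of the main result: density operators and the Hartree-Fock equation.

Let $V$ and $W$ be real functions in $W^{\infty\infty}(\mathbb R^n)$. As in [AKN2], (TDHF) is the equation

$$ih\,\partial_t\rho_h(t)=\big[-h^2\Delta+V_q(\cdot,t),\,\rho_h(t)\big],\qquad V_q(x,t)=V(x)+{\rm Tr}\big(W(x-Q)\rho_h(t)\big).\tag{2.1}$$

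A solution is called classical if, for the trace norm, $\rho_h(t)$ is $C^1$ in $t$ and $[\Delta,\rho_h(t)]$ is continuous in $t$. We put

$$u_h(X,t)=(2\pi h)^{-n}\sigma_h(\rho_h(t))(X).$$

This function is compared with the solution $v_h\in C(\mathbb R,L^1(\mathbb R^{2n}))$ of the Vlasov problem

$$\partial_tv_h+2\xi\cdot\nabla_xv_h-\nabla_xV_{cl}\cdot\nabla_\xi v_h=0,\qquad v_h(\cdot,0)=u_h(\cdot,0),\tag{2.2}$$

where

$$V_{cl}(x,t)=V(x)+\int_{\mathbb R^{2n}} W(x-y)\,v_h(y,\eta,t)\,dy\,d\eta .$$

We define $I_h^{\rm tr}$ by formula (1.1), with the trace norm in place of the operator norm.

**Theorem 2.1.** *Let $\rho_h(t)$ be a classical solution of (2.1), with $\rho_h(0)\ge0$ and ${\rm Tr}\,\rho_h(0)=1$. Suppose that the $[P_j,\rho_h(0)]$ and $[Q_j,\rho_h(0)]$ are trace class, and put $I=I_h^{\rm tr}(\rho_h(0))$. Then, for all $h>0$ and $t\in\mathbb R$,*

$$\|u_h(\cdot,t)-v_h(\cdot,t)\|_{L^1}\le C(t)\,\sqrt h\;I\,(1+I).\tag{2.3}$$

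*The function $C\ge1$ is continuous, and it depends only on $n$ and on the sup norms of $\nabla^2V$, $\nabla W$ and $\nabla^2W$.*

Since $1+I\le e^{C(t)I}$, this implies the bound $C(t)\sqrt h\,I\,e^{C(t)I}$ of theorem 2.1 of [AKN2]. It also gives the following statement, which is proved there for bounded $I_h^{\rm tr}(\rho_h(0))$.

**Corollary 2.2.** *If $I_h^{\rm tr}(\rho_h(0))=o(h^{-1/4})$ as $h\to0$, then $u_h(\cdot,t)-v_h(\cdot,t)$ tends to $0$ in $L^1(\mathbb R^{2n})$, locally uniformly in $t$.*

From now on $h$ is fixed, and we omit it as an index.

## 3. Approximation by superpositions of coherent states.

For $\psi\in\mathcal H$ we put

$$\mu_\psi(Y)=(2\pi h)^{-n}|\langle\psi,\Psi_Y\rangle|^2 .$$

We write $Z=(Q,P)$, so that

$$\|(Z-X)\psi\|^2=\sum_{j=1}^n\Big(\|(Q_j-x_j)\psi\|^2+\|(P_j-\xi_j)\psi\|^2\Big).$$

Gaussian integration gives

$$\|(Z-X)\Psi_X\|^2=nh,\qquad \mu_{\Psi_X}(Y)=\gamma(X-Y),\qquad\text{where } \gamma(Y)=(2\pi h)^{-n}e^{-|Y|^2/2h}.$$

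**Lemma 3.1.** *If $\|\psi\|=1$, then $\mu_\psi$ is a probability density. If moreover $\psi\in\mathcal S$, then for every $X$,*

$$\int|Y-X|^2\mu_\psi(Y)\,dY=\|(Z-X)\psi\|^2+nh.\tag{3.1}$$

*Proof.* Plancherel's formula in $\eta$ gives $\int\mu_\psi(y,\eta)\,d\eta=(|\psi|^2*\Psi_0^2)(y)$. The function $\Psi_0^2$ is a centered probability density with second moment $nh/2$. This gives the total mass, and also

$$\int|y-x|^2\mu_\psi(y,\eta)\,dy\,d\eta=\|(Q-x)\psi\|^2+nh/2 .$$

The unitary $h$-Fourier transform turns $P$ into $Q$ and $\Psi_{(y,\eta)}$ into $\Psi_{(\eta,-y)}$. The same identity therefore holds for $\eta$ and $P$, and we add the two. ∎

A trace class operator can be written $B=\sum s_k\langle\cdot,e_k\rangle f_k$, with unit vectors $e_k,f_k$ and numbers $s_k\geq 0$ of sum $\|B\|_{\rm tr}$. Then $(2\pi h)^{-n}|\sigma(B)|\le\sum s_k(\mu_{e_k}\mu_{f_k})^{1/2}$. By lemma 3.1 and the Cauchy-Schwarz inequality,

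$$(2\pi h)^{-n}\|\sigma(B)\|_{L^1}\le\|B\|_{\rm tr}.\tag{3.2}$$

If $B\ge0$, we can take $e_k=f_k$, and $(2\pi h)^{-n}\sigma(B)$ is nonnegative with integral ${\rm Tr}\,B$.

Let $\Pi_Y$ be the orthogonal projection on $\Psi_Y$. To a bounded operator $A$ we associate

$$\widetilde A=(2\pi h)^{-n}\int\sigma(A)(Y)\,\Pi_Y\,dY,\qquad\text{that is,}\qquad\langle\widetilde A\psi,\psi\rangle=\int\sigma(A)\,\mu_\psi\,dY.\tag{3.3}$$

This operator is bounded by lemma 3.1. When $A$ is trace class, the integral converges in trace norm by (3.2).

**Proposition 3.2.** *For all $Y\in\mathbb R^{2n}$, we have, whenever the right hand sides are finite:*

*a) for a bounded operator $A$,*

$$\|A-\widetilde A\|_{\rm op}\le\sqrt{2nh}\,I^\infty(A),\qquad\|\sigma(A)(\cdot-Y)-\sigma(A)\|_{L^\infty}\le|Y|\,I^\infty(A);$$

*b) for a trace class operator $A$,*

$$\|A-\widetilde A\|_{\rm tr}\le\sqrt{2nh}\,I^{\rm tr}(A),\qquad(2\pi h)^{-n}\|\sigma(A)(\cdot-Y)-\sigma(A)\|_{L^1}\le|Y|\,I^{\rm tr}(A).$$

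*Proof.* For $Y=(y,\eta)$, let $\tau_Y=e^{\frac ih(\eta\cdot Q-y\cdot P)}$ and $A_Y=\tau_YA\tau_Y^*$. The unitary operator $\tau_Y$ preserves $\mathcal S$, and $\tau_Y^*\Psi_X$ equals $\Psi_{X-Y}$ up to a phase. Hence $\sigma(A_Y)=\sigma(A)(\cdot-Y)$. Differentiating $A_{\theta Y}$ in $\theta$, as a form on $\mathcal S$, gives

$$A_Y-A=\frac ih\int_0^1\tau_{\theta Y}\,[\eta\cdot Q-y\cdot P,\,A]\,\tau_{\theta Y}^*\,d\theta .$$

Therefore

$$\|A_Y-A\|_{\rm op}\le|Y|\,I^\infty(A),\qquad\|A_Y-A\|_{\rm tr}\le|Y|\,I^{\rm tr}(A).\tag{3.4}$$

The two estimates on symbols follow, from $|\sigma(B)|\le\|B\|_{\rm op}$ and from (3.2) respectively.

The operators $\widetilde A$ and $\int\gamma(Y)A_Y\,dY$ both have the Wick symbol $\gamma*\sigma(A)$. They are equal, because a bounded operator $B$ with $\sigma(B)=0$ vanishes. Indeed, $e^{(|X|^2+|Y|^2)/4h}\langle B\Psi_X,\Psi_Y\rangle$ is holomorphic in $x+i\xi$, antiholomorphic in $y+i\eta$, and zero for $X=Y$. It is thus identically zero, and the coherent states span a dense subspace by lemma 3.1.

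It remains to integrate (3.4) against the probability density $\gamma$, which satisfies $\int|Y|\gamma(Y)\,dY\le\sqrt{2nh}$. ∎

## 4. The motion of a coherent state.

Let $V_1(x,t)$ and $V_2(x,t)$ be real potentials, continuous in $t$ with values in $W^{\infty\infty}(\mathbb R^n)$. The first will drive the quantum motion and the second the classical one. Let $\Lambda\ge2$ be a Lipschitz constant of $\nabla V_2(\cdot,t)$ for all $t$, and put

$$\delta(t)=\|\nabla V_1(\cdot,t)-\nabla V_2(\cdot,t)\|_{L^\infty},\qquad\varepsilon(t)=e^{\Lambda|t|}\Big(\sqrt{nh}+\int_{[0,t]}\delta(s)\,ds\Big).\tag{4.1}$$

Let $U(t)$ be the unitary solution of $ihU'=(-h^2\Delta+V_1)U$ with $U(0)=1$. Both $U(t)$ and $U(t)^*$ preserve $\mathcal S$, and $U(t)\psi$ is $C^1$ in $t$ with values in $\mathcal S$ when $\psi\in\mathcal S$. This is standard: the Dyson series converges in each of the spaces $\{\psi: x^\alpha\partial^\beta\psi\in L^2 \text{ for } |\alpha|+|\beta|\le m\}$.

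Let $\varphi_t=(q_t,p_t)$ be the flow, from time $0$ to time $t$, of $q'=2p$, $p'=-\nabla V_2(q,t)$. It preserves Lebesgue measure. Since the vector field is $\Lambda$-Lipschitz,

$$|X-Y|\le e^{\Lambda|t|}\,|\varphi_t(X)-\varphi_t(Y)|.\tag{4.2}$$

**Proposition 4.1.** *For all $X$ and $t$,*

$$\|(Z-\varphi_t(X))\,U(t)\Psi_X\|\le\varepsilon(t),\qquad\|(Z-X)\,U(t)^*\Psi_{\varphi_t(X)}\|\le\varepsilon(t).\tag{4.3}$$

*Proof.* For a unit vector $\psi\in\mathcal S$, consider

$$F(s)=U(s)^*(Z-\varphi_s(X))U(s)\psi\in\mathcal H^{2n}.$$

Subtracting Hamilton's equations from Heisenberg's equations, we get

$$F'(s)=U(s)^*\Big(2(P-p_s(X)),\ \nabla V_2(q_s(X),s)-\nabla V_1(Q,s)\Big)U(s)\psi .$$

Since $|\nabla V_2(q,s)-\nabla V_1(y,s)|\le\Lambda|y-q|+\delta(s)$, it follows that

$$\|F'(s)\|\le\Lambda\|F(s)\|+\delta(s).$$

Gronwall's lemma can be started from either end of the interval $[0,t]$. So if one of the two numbers $\|F(0)\|$ and $\|F(t)\|$ equals $\sqrt{nh}$, the other is at most $\varepsilon(t)$. The choice $\psi=\Psi_X$ gives $\|F(0)\|=\sqrt{nh}$, hence the first inequality. The choice $\psi=U(t)^*\Psi_{\varphi_t(X)}$ gives $\|F(t)\|=\sqrt{nh}$, hence the second. ∎

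## 5. An inequality for doubly stochastic kernels.

**Lemma 5.1.** *Let $k(X,Y)\geq 0$ be a measurable function on $\mathbb R^d\times\mathbb R^d$, which is a probability density in each variable when the other is fixed. Suppose that, for some $a>0$,*

$$\sup_X\int k(X,Y)|X-Y|^2\,dY\le a^2,\qquad\sup_Y\int k(X,Y)|X-Y|^2\,dX\le a^2 .$$

*Let $f\in L^1(\mathbb R^d)$ satisfy $\|f(\cdot+S)-f\|_{L^1}\le L|S|$ for all $S\in\mathbb R^d$. Then*

$$\iint k(X,Y)\,|f(X)-f(Y)|\,dX\,dY\le2^{d+5}\,aL.\tag{5.1}$$

*Proof.* Let $\omega$ be the volume of the unit ball, and put

$$g(X)=\int\frac{|f(X)-f(S)|}{(a+|X-S|)^{d+2}}\,dS .$$

By Fubini's theorem and the assumption on $f$,

$$\|g\|_{L^1}\le L\int\frac{|S|\,dS}{(a+|S|)^{d+2}}=\frac{d}{d+1}\,\frac{\omega L}{a}\le\frac{\omega L}{a}.$$

Fix $X$ and $Y$, and let $r=a+|X-Y|$. When $|S-X|\le r$, both $a+|X-S|$ and $a+|Y-S|$ are at most $2r$. We integrate the inequality $|f(X)-f(Y)|\le|f(X)-f(S)|+|f(Y)-f(S)|$ over this ball, whose volume is $\omega r^d$. This gives

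$$|f(X)-f(Y)|\le\frac{2^{d+2}}{\omega}\,(a+|X-Y|)^2\,\big(g(X)+g(Y)\big).\tag{5.2}$$

The integral of $k(X,Y)(a+|X-Y|)^2$ in either variable is at most $4a^2$. We multiply (5.2) by $k$, and integrate the term $g(X)$ first in $Y$ and the term $g(Y)$ first in $X$. The left side of (5.1) is then at most $2^{d+2}\omega^{-1}\cdot8a^2\|g\|_{L^1}\le2^{d+5}aL$. ∎

Averaging over a ball is the usual device in the proof of Morrey's inequality, and (5.2) is modelled on the pointwise inequalities of Hajłasz [Ha]. The weight is quadratic here, which allows $g$ to be integrable.

## 6. Proof of theorem 1.1.

We use section 4 with $V_1=V_2=V$, so that $\varepsilon(t)=e^{\Lambda|t|}\sqrt{nh}$. Put $f=\sigma(A)$ and $\psi=U(t)\Psi_X$. Then $\sigma(A(t))(X)=\langle A\psi,\psi\rangle$, and by (3.3),

$$\sigma(A(t))(X)-f(\varphi_t(X))=\langle(A-\widetilde A)\psi,\psi\rangle+\int\big(f(Y)-f(\varphi_t(X))\big)\mu_\psi(Y)\,dY .$$

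By proposition 3.2 a), the first term is bounded by $\sqrt{2nh}\,I^\infty(A)$, and $f$ is Lipschitz with constant $I^\infty(A)$. By the Cauchy-Schwarz inequality, (3.1) and (4.3), the second term is bounded by $(\varepsilon(t)^2+nh)^{1/2}I^\infty(A)$. The sum is at most $2\sqrt2\,\varepsilon(t)I^\infty(A)$, which proves (1.2). ∎

## 7. Proof of theorem 2.1.

Write $\rho=\rho(0)$ and $f=u(\cdot,0)$. Then $f$ is a probability density, and (3.3) and proposition 3.2 b) read

$$\widetilde\rho=\int f(Y)\,\Pi_Y\,dY,\qquad\|\rho-\widetilde\rho\|_{\rm tr}\le\sqrt{2nh}\,I,\qquad\|f(\cdot+S)-f\|_{L^1}\le I|S|.\tag{7.1}$$

We use section 4 with $V_1=V_q$ and $V_2=V_{cl}$. The two solutions have the usual representations

$$\rho(t)=U(t)\rho\,U(t)^*,\qquad v(\varphi_t(X),t)=f(X).\tag{7.2}$$

The second is the method of characteristics (see [D]). For the first (see [BdPF]), conjugation by the free group turns (2.1) into an ordinary differential equation in the trace class, with a locally Lipschitz right hand side. Since $\rho(t)^*$ is also a solution, uniqueness shows that $\rho(t)$ is self-adjoint, so that $V_q$ is real. Uniqueness for the linear equation with potential $V_q$ then gives the formula.

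As $v(\cdot,t)$ is a probability density, we may take

$$\Lambda=\max\big(2,\ \|\nabla^2V\|_{L^\infty}+\|\nabla^2W\|_{L^\infty}\big).$$

We also put $M=\max(\|\nabla W\|_{L^\infty},\|\nabla^2W\|_{L^\infty})$.

*First step: comparison of the two forces.* Fix $x\in\mathbb R^n$ and a unit vector $e\in\mathbb R^n$. The function $b(y)=e\cdot\nabla W(x-y)$ is bounded by $M$ and is $M$-Lipschitz. Writing $U=U(t)$, we get from (7.2) and (7.1)

$$\begin{aligned}e\cdot\nabla(V_q-V_{cl})(x,t)&={\rm Tr}\big(b(Q)U\rho U^*\big)-\int b(q_t(Y))f(Y)\,dY\\&={\rm Tr}\big(b(Q)U(\rho-\widetilde\rho)U^*\big)+\int\big\langle\big(b(Q)-b(q_t(Y))\big)U\Psi_Y,\,U\Psi_Y\big\rangle f(Y)\,dY .\end{aligned}$$

The last scalar product is bounded by $M\|(Q-q_t(Y))U\Psi_Y\|$, which is at most $M\varepsilon(t)$ by (4.3). Hence

$$\delta(t)\le M\big(\sqrt{2nh}\,I+\varepsilon(t)\big).$$

We insert this in (4.1) and apply Gronwall's lemma to $e^{-\Lambda|t|}\varepsilon(t)$. We find

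$$\varepsilon(t)\le C_1(t)\sqrt{nh}\,(1+I),\qquad C_1(t)=(1+2M|t|)\exp\big(\Lambda|t|+M|t|e^{\Lambda|t|}\big).\tag{7.3}$$

*Second step: the transition kernel.* Fix $t$, and define

$$k(X,Y)=(2\pi h)^{-n}\big|\langle U\Psi_Y,\Psi_{\varphi_t(X)}\rangle\big|^2 .$$

This function can be read in two ways:

$$k(X,Y)=\mu_{U^*\Psi_{\varphi_t(X)}}(Y)=\mu_{U\Psi_Y}(\varphi_t(X)).$$

By the first expression, $k$ is a probability density in $Y$. By (3.1) and the second inequality of (4.3),

$$\int k(X,Y)|X-Y|^2\,dY\le\varepsilon(t)^2+nh\le2\varepsilon(t)^2 .$$

By the second expression, and since $\varphi_t$ preserves measure, $k$ is a probability density in $X$. By (4.2), (3.1) and the first inequality of (4.3),

$$\int k(X,Y)|X-Y|^2\,dX\le e^{2\Lambda|t|}\int|X'-\varphi_t(Y)|^2\mu_{U\Psi_Y}(X')\,dX'\le2e^{2\Lambda|t|}\varepsilon(t)^2 .$$

So lemma 5.1 applies to $k$ and $f$, with $d=2n$, $a=\sqrt2\,e^{\Lambda|t|}\varepsilon(t)$ and $L=I$.

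*Third step: conclusion.* Let $\widetilde u=(2\pi h)^{-n}\sigma(U\widetilde\rho\,U^*)$. By (3.2), (7.1) and (7.2),

$$\|u(\cdot,t)-\widetilde u\|_{L^1}\le\|\rho-\widetilde\rho\|_{\rm tr}\le\sqrt{2nh}\,I.$$

The formula for $\widetilde\rho$ in (7.1) gives $\widetilde u(\varphi_t(X))=\int k(X,Y)f(Y)\,dY$. With (7.2), we obtain

$$\widetilde u(\varphi_t(X))-v(\varphi_t(X),t)=\int k(X,Y)\big(f(Y)-f(X)\big)\,dY .$$

Since $\varphi_t$ preserves measure, lemma 5.1 yields $\|\widetilde u-v(\cdot,t)\|_{L^1}\le2^{2n+5}aI$. Altogether,

$$\|u(\cdot,t)-v(\cdot,t)\|_{L^1}\le\sqrt2\,\Big(\sqrt{nh}+2^{2n+5}e^{\Lambda|t|}\varepsilon(t)\Big)I .$$

By (7.3), this proves (2.3) with $C(t)=2^{2n+6}\sqrt n\;e^{\Lambda|t|}\,C_1(t)$. ∎
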